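\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pn}{\mathbb{P}_\nu}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A direct approach to Orlicz spaces in crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Labuschagne's crossed product approach to noncommutative Orlicz spaces rests on the identity $\lambda_\epsilon(a\otimes\varphi_\psi(e^t))=\tau_\M(\psi(|a|/\epsilon))$. We prove it, for every Orlicz function and every affiliated operator, by computing the area under the graph of $\psi$. Neither dual weights nor Haagerup's lemma are needed. We then give a short proof that his type III Orlicz spaces are quasi-Banach spaces in the measure topology, with one invariance argument in place of a chain of approximation lemmas. Finally we use that argument to show that all these spaces are normable, whatever their Boyd indices.
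\end{abstract}

\maketitle

\tableofcontents

\section{Preliminaries}

Our notation mostly follows Labuschagne \cite{L}, whose results we quote by their arXiv numbers. We quote them for comparison only; none is used in a proof. Background may be found in \cite{Tp}, \cite{FK} and \cite{BS}, and a later account of the theory in the book \cite{GLab}.

Let $\M$ be a von Neumann algebra with a faithful normal semifinite weight $\nu$ and modular group $\sigma$. The crossed product $\A=\M\rtimes_\sigma\R$ carries a canonical trace $\tau$ and a unitarily implemented dual action $\theta$, whose fixed point algebra is $\M$. The density $h$ of the dual weight of $\nu$ is an injective positive self-adjoint operator affiliated with $\A$, and
\[
\tau\circ\theta_s=e^{-s}\tau,\qquad \theta_s(h)=e^{-s}h,\qquad h^{it}xh^{-it}=\sigma_t(x)\quad(x\in\M).
\]
See \cite[Chapter II]{Tp}. We make no assumption of $\sigma$-finiteness.

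We write $a\,\eta\,\A$ when $a$ is closed, densely defined and affiliated with $\A$, and then put
\[
\lambda_r(a)=\tau(\chi_{(r,\infty)}(|a|)),\qquad \mu_t(a)=\inf\{r>0:\lambda_r(a)\le t\}.
\]
Both functions are non-increasing and right continuous. The operator $a$ is $\tau$-measurable exactly when some $\lambda_r(a)$ is finite, or equivalently when $\mu_1(a)<\infty$. With strong sums and products and the topology of convergence in measure, the measurable operators form a complete metrisable topological $*$-algebra $\tA$, on which each $\theta_s$ is continuous. A sequence $a_n$ tends to $0$ in $\tA$ if and only if $\mu_t(a_n)\to0$ for every $t>0$. For $a,b\in\tA$ and $x,y\in\A$ we have
\[
\mu_{s+t}(a+b)\le\mu_s(a)+\mu_t(b),\qquad \mu_t(xay)\le\|x\|\,\|y\|\,\mu_t(a),
\]
and $a\mapsto\int_0^1\mu_t(a)\,dt$ is subadditive \cite[2.5, 3.1, 4.4]{FK}. The same notation serves for any semifinite algebra. Haagerup's space $L^1(\M)$ consists of those $k\in\tA$ with $\theta_s(k)=e^{-s}k$ for all $s$.

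An \emph{Orlicz function} is a convex, left continuous map $\psi:[0,\infty)\to[0,\infty]$ with $\psi(0)=0$ which on $(0,\infty)$ is not constantly $0$ and not constantly $\infty$. For $u>0$ the set $\{r:\psi(r)\le u\}$ is then a closed interval $[0,\psi^{-1}(u)]$ with $0<\psi^{-1}(u)<\infty$. Thus
\begin{equation}\label{eq:inverse}
r>\psi^{-1}(u)\iff u<\psi(r).
\end{equation}
We write $L^\psi(\R)$ and $L_\psi(\R)$ for the classical Orlicz space with the Luxemburg and the Orlicz norm. Their fundamental functions, which give the norm of the indicator of a set of measure $t$, are denoted by $\varphi_\psi$ and $\widetilde\varphi_\psi$. If $\psi^*$ is the complementary function, then \cite[2.5.2, 4.8.17]{BS}
\begin{equation}\label{eq:fund}
\varphi_\psi(t)=\frac1{\psi^{-1}(1/t)},\qquad
\varphi_\psi(t)\widetilde\varphi_{\psi^*}(t)=\widetilde\varphi_\psi(t)\varphi_{\psi^*}(t)=t.
\end{equation}
A function $w:(0,\infty)\to(0,\infty)$ is \emph{quasi-concave} if $w(t)$ and $t/w(t)$ are both non-decreasing. All fundamental functions have this property.

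\section{The semifinite setting}

In this section $\nu=\tau_\M$ is a trace. As in \cite[\S2]{L}, we work with the standard identification
\[
\A=\M\,\overline\otimes\,L^\infty(\R),\qquad \tau=\tau_\M\otimes\int_\R\cdot\;e^{-t}\,dt.
\]
Each $a\,\eta\,\M$ determines a Borel measure $m_a(B)=\tau_\M(\chi_B(|a|))$ on $[0,\infty)$. For a Borel function $f$ with values in $[0,\infty]$, the expression $\tau_\M(f(|a|))$ means $\int f\,dm_a$, where $0\cdot\infty=0$. This is also the value obtained by extending $\tau_\M$ to the extended positive cone, since the two agree on simple functions and respect increasing limits.

The following is the main theorem of \cite{L}, where it is Theorem 2.2.

\begin{theorem}\label{thm:main}
For every Orlicz function $\psi$, every $a\,\eta\,\M$ and every $\epsilon>0$,
\[
\lambda_\epsilon(a\otimes\varphi_\psi(e^t))=\tau_\M(\psi(|a|/\epsilon)).
\]
\end{theorem}

\begin{proof}
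Replacing $a$ by $a/\epsilon$, we may take $\epsilon=1$. The substitution $u=e^{-t}$ turns $e^{-t}dt$ into Lebesgue measure on $(0,\infty)$, and $\varphi_\psi(e^t)$ into $1/\psi^{-1}(u)$. Let $P$ be the joint spectral measure of $|a|\otimes1$ and $\I\otimes u$, so that $P(B\times C)=\chi_B(|a|)\otimes\chi_C$. For a Borel function $f\ge0$ let
\[
G_f=\{(r,u):0<u<f(r)\}
\]
be the region under its graph. The modulus of $a\otimes\varphi_\psi(e^t)$ is $\int r/\psi^{-1}(u)\,dP(r,u)$. By \eqref{eq:inverse}, its spectral projection for $(1,\infty)$ is $P(G_\psi)$. It remains to see that
\[
\tau(P(G_f))=\int f\,dm_a .
\]
If $f=\sum_jc_j\chi_{B_j}$ is simple, with the $B_j$ disjoint, then $P(G_f)=\sum_j\chi_{B_j}(|a|)\otimes\chi_{(0,c_j)}$, and both sides equal $\sum_jc_jm_a(B_j)$. In general choose simple functions $0\le f_n\uparrow f$. Then $G_{f_n}\uparrow G_f$, and the equality passes to the limit by normality of $\tau$ and monotone convergence.
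\end{proof}

\begin{remark}
The proof in \cite{L} also starts from \eqref{eq:inverse}. It then regards $\psi(|a|)\otimes e^t$ as the density of a dual weight and applies Haagerup's lemma \cite[II.4, II.5]{Tp}. In the tracial setting that lemma is the case $\psi(r)=r$ of the theorem, and when $\psi$ takes the value $\infty$ it is needed for elements of the extended positive cone. The proof above does not assume this special case, and uses only the trace of a product of two projections. For $\psi(r)=r^p$ it amounts to the familiar computation, going back to Haagerup \cite{Ha}, which identifies the tracial $L^p$-spaces inside $\tA$. Bekjan \cite[Theorem 3.2]{Be} has a related norm identity for finite algebras and functions satisfying doubling conditions.
\end{remark}

Recall that $L^\psi(\M,\tau_\M)$ is the space of $\tau_\M$-measurable operators for which $\|a\|_\psi=\inf\{\epsilon>0:\tau_\M(\psi(|a|/\epsilon))\le1\}$ is finite. We recover \cite[Corollary 2.3]{L}.

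\begin{corollary}[Luxemburg norm]
An operator $a\,\eta\,\M$ lies in $L^\psi(\M,\tau_\M)$ if and only if $a\otimes\varphi_\psi(e^t)\in\tA$. In that case $\|a\|_\psi=\mu_1(a\otimes\varphi_\psi(e^t))$.
\end{corollary}

\begin{proof}
By the theorem, the two sides are infima of the same set. If this set contains some $\epsilon$, choose $r$ with $\psi(r)\ge1$. Then $\lambda_{\epsilon r}(a)\le\tau_\M(\psi(|a|/\epsilon))\le1$, so $a$ is $\tau_\M$-measurable.
\end{proof}

\begin{remark}\label{rem:example}
The analogous formula for the Orlicz norm, suggested in \cite[Remark 2.8]{L}, fails. For $\psi(r)=\max(r-1,0)$ the Orlicz norm is $\int_0^1\mu_s(a)\,ds$, and $\widetilde\varphi_\psi(e^t)=\min(1,1/u)$. In $\M=L^\infty[0,1]$ the function $a=1+\chi_{[0,1/2]}$ has Orlicz norm $3/2$. But $a\otimes\min(1,1/u)$ exceeds $1$ only on $[0,\frac12]\times(0,2)$, so its $\mu_1$ is at most $1$. The same bound holds with $3-a$ in place of $a$, whereas $\mu_1(3\otimes\min(1,1/u))=3$. So here $\mu_1$ is not even subadditive.
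\end{remark}

\section{Orlicz spaces for type III algebras}

We return to an arbitrary pair $(\M,\nu)$. Let $\Pn$ be the set of projections $p\in\M$ with $\nu(p)<\infty$. This set is invariant under $\sigma$. Its supremum is $\I$, because $\nu$ is semifinite and $\chi_{(\delta,\infty)}(x)\in\Pn$ whenever $x\ge0$, $\nu(x)<\infty$ and $\delta>0$.

To define the spaces one needs the standard fact that, for $p\in\Pn$, the closed operator $h^{1/2}p$ is $\tau$-measurable \cite[\S2]{GLin}. Let $w$ be quasi-concave. Since $w(t)\le w(1)(1+t)$, the domain of the closed operator
\[
b_p=b_p^w=w(h)^{1/2}p
\]
contains that of $h^{1/2}p$. Hence $b_p\in\tA$. Its adjoint is the closure of $pw(h)^{1/2}$. For a bounded Borel function $g$ we have
\begin{equation}\label{eq:rule}
g(h)\,b_p^w=(gw^{1/2})(h)\,p\quad\text{in }\tA,
\end{equation}
since both sides are measurable and agree on the $\tau$-dense domain of $b_p^w$.

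\begin{definition}
For quasi-concave $w$ put
\[
L(w)=\{a\in\tA: b_p^*ab_q\in L^1(\M)\text{ for all }p,q\in\Pn\}.
\]
The Orlicz spaces of \cite[Definition 3.4]{L} are $L^\psi(\M)=L(\widetilde\varphi_{\psi^*})$ and $L_\psi(\M)=L(\varphi_{\psi^*})$.
\end{definition}

The difficulty in using this definition is to cancel the factors $b_p^*$ and $b_q$. In \cite{L} that occupies the four results 3.6--3.9. They involve strong limits of unbounded products, an enlarged class of test elements, a specially constructed approximate identity, and monotone convergence of weights on $\A$. We replace all four by the next lemma. Its proof adapts the classical argument by which invariance under a unitary group makes a dense domain a core (compare \cite[\S VIII.4]{RS}).

\begin{lemma}\label{lem:total}
The ranges of the operators $b_p$, $p\in\Pn$, span a dense subspace. Consequently, if $c\in\tA$ and $b_p^*cb_q=0$ for all $p,q\in\Pn$, then $c=0$.
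\end{lemma}

\begin{proof}
Let $z$ be the projection onto the orthogonal complement of these ranges. Since $h^{it}b_ph^{-it}=b_{\sigma_t(p)}$, the unitaries $h^{it}$ permute the ranges. So $z$ commutes with every $h^{it}$, and hence with $w(h)^{1/2}$. For $\xi$ in the domain of $b_p$ this gives
\[
w(h)^{1/2}zp\xi=zb_p\xi=0 .
\]
As $w(h)^{1/2}$ is injective, $zp=0$. This holds for all $p\in\Pn$, so $z=0$.

Thus the left supports of the $b_q$ have supremum $\I$, and an element $y\in\tA$ with $yb_q=0$ for all $q$ must vanish. Apply this first to $y=b_p^*c$ and then to $y=c^*$.
\end{proof}

The next theorem contains Theorem 3.10, Proposition 3.11 and Theorem 3.13 of \cite{L}. The identity in (1), and the way it yields the estimates, are Labuschagne's. To our recollection (1) also appears as an equivalence in \cite{GLab}. Our contribution is the shorter route to it.

\begin{theorem}\label{thm:III}
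Let $w$ be quasi-concave, and put $d_t=w(h)/w(h/t)$ for $t>0$.
\begin{enumerate}
\item An operator $a\in\tA$ lies in $L(w)$ if and only if $t\,\theta_{\log t}(a)=d_t^{1/2}ad_t^{1/2}$ for all $t>0$.
\item If $a\in L(w)$ and $0<t\le1$, then $t\mu_t(a)\le\|d_t\|\,\mu_1(a)\le\mu_1(a)$.
\item $\mu_1$ is a complete quasi-norm on $L(w)$ which induces the measure topology.
\item If $L^\psi(\R)$ has upper Boyd index less than $1$, then $\int_0^1\mu_t(a)\,dt$ is an equivalent norm on $L^\psi(\M)$. The same holds for $L_\psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Quasi-concavity gives $\min(1,t)\le d_t\le\max(1,t)$. With $s=\log t$, we have $\theta_s(b_p)=w(h/t)^{1/2}p=d_t^{-1/2}b_p$ by \eqref{eq:rule}. Therefore
\[
t\,\theta_s(b_p^*ab_q)-b_p^*ab_q=b_p^*\bigl(t\,d_t^{-1/2}\theta_s(a)d_t^{-1/2}-a\bigr)b_q .
\]
Membership of $L(w)$ means that the left side vanishes for all $p,q,t$. By Lemma \ref{lem:total}, this happens exactly when the bracket vanishes for all $t$.

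(2) Since $\lambda_r(\theta_s(a))=t^{-1}\lambda_r(a)$, we have $\mu_1(\theta_s(a))=\mu_t(a)$. So (1) gives $t\mu_t(a)=\mu_1(d_t^{1/2}ad_t^{1/2})\le\|d_t\|\,\mu_1(a)$.

(3) By (2) and monotonicity, $\mu_t(a)\le\max(1,1/t)\mu_1(a)$ for all $t>0$. Hence $\mu_1(a)=0$ forces $a=0$, and $\mu_1(a_n)\to0$ if and only if $a_n\to0$ in measure. Also
\[
\mu_1(a+b)\le\mu_{1/2}(a)+\mu_{1/2}(b)\le2(\mu_1(a)+\mu_1(b)).
\]
By (1), $L(w)$ is closed in $\tA$, and so it is complete.

(4) By \eqref{eq:fund}, $w(r)=r/\varphi(r)$, where $\varphi$ is the fundamental function of the classical space in question. The hypothesis provides $C$ and $\beta<1$ such that, for $t\le1$, dilation by the factor $1/t$ has norm at most $Ct^{-\beta}$ on that space. Testing on indicators gives $\varphi(r/t)\le Ct^{-\beta}\varphi(r)$, whence $\|d_t\|\le Ct^{1-\beta}$. Now (2) yields $\mu_1(a)\le\int_0^1\mu_t(a)\,dt\le C(1-\beta)^{-1}\mu_1(a)$.
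\end{proof}

\begin{remark}
Theorem 3.1 of \cite{L} says that $\mu_t(x)=\|x\|$ for $x\in\M$ and $0<t\le1$, so that the norm and measure topologies agree on $\M$. It is proved there with Haagerup's reduction theorem, which can also be avoided. If $r<\|x\|$, then $q=\chi_{(r,\infty)}(|x|)$ is a nonzero projection fixed by $\theta$. Thus $\tau(q)=e^{-s}\tau(q)$ for all $s$, and $\tau(q)=\infty$. Hence $\mu_t(x)=\|x\|$ for every $t>0$. This is the scaling argument by which $L^\infty(\M)$ is identified with $\M$ in \cite[Chapter II]{Tp}.
\end{remark}

\section{Normability in general}

The proofs of the known results are now complete. In this section we use Lemma \ref{lem:total} to go further. The question whether normability holds without a condition on the Boyd index is raised in \cite[\S6]{L}, and for $L\log(L+1)$ a negative answer is suspected in \cite[\S5]{LM}. We show that the answer is always positive. We know of no earlier proof.

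Theorem \ref{thm:main} suggests that $\lambda_1$ should serve as a convex modular on $L(w)$. By Remark \ref{rem:example}, we must first be prepared to replace $w$ by an equivalent function. The following variant of a standard fact from interpolation theory (see \cite[\S5.4]{BL}) provides one.

\begin{lemma}\label{lem:harmonic}
For every quasi-concave $w$ there is a quasi-concave $v$ with $\frac14\le w/v\le2$ and
\begin{equation}\label{eq:harmonic}
\frac1{v}=\sum_{j=1}^\infty\frac1{w_j},\qquad w_j(t)=\alpha_j+\beta_jt,\quad \alpha_j,\beta_j\ge0,\quad\alpha_j+\beta_j>0 .
\end{equation}
\end{lemma}

\begin{proof}
The least concave majorant of the quasi-concave function $\varphi(t)=t/w(t)$ lies between $\varphi$ and $2\varphi$ \cite[2.5.10]{BS}. Interpolating it linearly between the points $2^k$, $k\in\mathbb Z$, gives a non-decreasing concave function $f$ with $\varphi/2\le f\le2\varphi$. If $\gamma_k\ge0$ is the drop in slope at $2^k$, then
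\[
f(t)=f(0+)+f'(\infty)\,t+\sum_{k\in\mathbb Z}\gamma_k\min(t,2^k).
\]
Define $v$ by
\[
\frac1{v(t)}=\frac{f(0+)}t+f'(\infty)+\sum_{k\in\mathbb Z}\frac{\gamma_k}{1+2^{-k}t}.
\]
Then $v$ is quasi-concave and $f(t)/2\le t/v(t)\le f(t)$, which gives the bounds on $w/v$. To obtain \eqref{eq:harmonic}, discard the zero terms. If only finitely many remain, split one of them into a geometric series.
\end{proof}

For self-adjoint $c\in\tA$ put $n(c)=\tau(\chi_{(0,\infty)}(c))=\tau(\supp c_+)$. By normality, $n(c)=\sup_{\delta>0}n(c-\delta\I)$. We need a form of Sylvester's law of inertia.

\begin{lemma}\label{lem:inertia}
Let $c\in\tA$ be self-adjoint. Then $n(b^*cb)\le n(c)$ for all $b\in\tA$. If $(b_i)$ is a net in $\tA$ whose left supports $l_i$ increase to $\I$, then $n(c)=\sup_in(b_i^*cb_i)$.
\end{lemma}

\begin{proof}
Suppose that $d\in\tA$, $d\ge0$ and $d\ge c$. The projection $q=\supp c_+\wedge(\I-\supp d)$ satisfies $qc_+q=qcq\le qdq=0$, so $q=0$. Hence $n(c)\le\tau(\supp d)$. Applying this to $b^*cb\le b^*c_+b$ and to $c+c'\le c_++c'_+$ gives
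\[
n(b^*cb)\le n(c),\qquad n(c+c')\le n(c)+n(c').
\]
In particular $n(c-\delta\I)\le n(c')+\lambda_\delta(c-c')$, so $n$ is lower semicontinuous for the measure topology.

Put $S=\sup_in(b_i^*cb_i)$. By what we have shown, the set
\[
\mathcal Y=\{y\in\tA:n(y^*cy)\le S\}
\]
is closed and contains each $b_i\tA$. Let $q\le\supp c_+$ be a projection of finite trace. If projections $q_\alpha$ increase to $q'$, then $q_\alpha q\to q'q$ in $L^2(\A,\tau)$, and hence in measure. Now $\chi_{(\delta,\infty)}(b_ib_i^*)q\in b_i\tA$ for $\delta>0$. Letting $\delta\downarrow0$ gives $l_iq\in\mathcal Y$, and taking the limit in $i$ gives $q\in\mathcal Y$. Since $qcq=qc_+q$ has support $q$, this says that $\tau(q)\le S$. The supremum over $q$ yields $n(c)\le S$.
\end{proof}

We next use three facts from \cite[Chapter II]{Tp}. The space $L^1(\M)$ is an $\M$-bimodule which is closed under $k\mapsto|k|$. It carries a positive linear functional $\tr$ for which $\|k\|_1=\tr|k|$ is a norm. Finally $\tr|k|=\lambda_1(k)$, which is Haagerup's lemma.

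\begin{lemma}\label{lem:convex}
For each $x\in\M_+$, the map $k\mapsto n(k-x)\in[0,\infty]$ is convex on the self-adjoint part of $L^1(\M)$.
\end{lemma}

\begin{proof}
For $x=\I$ we have $n(k-\I)=\tr(k_+)=\frac12(\|k\|_1+\tr k)$, which is convex. In general put $y_\delta=(x+\delta\I)^{-1/2}$. This is an invertible element of $\M$, so Lemma \ref{lem:inertia} gives
\[
n(k-x)=\sup_{\delta>0}n(k-x-\delta\I)=\sup_{\delta>0}n(y_\delta ky_\delta-\I).
\]
A supremum of convex functions is convex.
\end{proof}

The proof of the next theorem borrows the usual device for linearising a rational eigenvalue problem, which is to introduce one coordinate for each partial fraction.

\begin{theorem}\label{thm:convex}
If $v$ is a quasi-concave function of the form \eqref{eq:harmonic}, then $\lambda_1$ is convex on $L(v)$, and $\mu_1$ is a norm on $L(v)$.
\end{theorem}

\begin{proof}
We first show that $a\mapsto n(a-\I)$ is convex on the self-adjoint part of $L(v)$. Give $\mathcal N=\M\,\overline\otimes\,B(\ell^2)$ the weight $\nu\otimes\Tr$. Its crossed product is $\A\,\overline\otimes\,B(\ell^2)$, with trace $\tau\otimes\Tr$ and dual action $\theta\otimes\mathrm{id}$. Let $E_{jk}$ be the matrix units, and put
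\[
V=\sum_j(v/w_j)^{1/2}(h)\otimes E_{j1},\qquad \widehat a=V(a\otimes E_{11})V^* .
\]
By \eqref{eq:harmonic}, $V^*V=\I\otimes E_{11}$. Hence $n(\widehat a-\I)=n(a-\I)$.

For each finite subset $F=\{(j_1,p_1),\dots,(j_m,p_m)\}$ of $\mathbb N\times\Pn$, enumerated in any order, define
\begin{gather*}
B_F=\sum_{i=1}^m w_{j_i}(h)^{1/2}p_i\otimes E_{j_ii},\\
X_F=\sum_{i=1}^m\alpha_{j_i}^{1/2}p_i\otimes E_{j_ii},\qquad
Y_F=\sum_{i=1}^m\beta_{j_i}^{1/2}h^{1/2}p_i\otimes E_{j_ii}.
\end{gather*}
The functions $\alpha_j/w_j(t)$ and $\beta_jt/w_j(t)$ add up to $1$, so \eqref{eq:rule} gives
\[
B_F^*B_F=X_F^*X_F+Y_F^*Y_F .
\]
Here $X_F^*X_F\in\mathcal N_+$. The dual action multiplies $Y_F$ by $e^{-s/2}$, so $Y_F^*Y_F\in L^1(\mathcal N)$. Again by \eqref{eq:rule}, $V^*B_F=\sum_ib^v_{p_i}\otimes E_{1i}$. The definition of $L(v)$ therefore shows that
\[
B_F^*\widehat aB_F=\sum_{i,k=1}^m(b^v_{p_i})^*a\,b^v_{p_k}\otimes E_{ik}\in L^1(\mathcal N).
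\]
The left support of $B_F$ is $\bigvee_i l_i\otimes E_{j_ij_i}$, where $l_i$ is the left support of $w_{j_i}(h)^{1/2}p_i$. By Lemma \ref{lem:total}, applied to each $w_j$, these projections increase to $\I$ as $F$ increases. Lemma \ref{lem:inertia} now gives
\[
n(a-\I)=\sup_Fn\bigl(B_F^*(\widehat a-\I)B_F\bigr)
=\sup_Fn\bigl((B_F^*\widehat aB_F-Y_F^*Y_F)-X_F^*X_F\bigr).
\]
Each term on the right is convex in $a$, by Lemma \ref{lem:convex} for $\mathcal N$. This proves the first claim.

For general $a\in L(v)$ put $a^\sharp=\left(\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right)$. By Theorem \ref{thm:III}(1), this is a self-adjoint element of the space $L(v)$ built on $(M_2(\M),\nu\otimes\Tr)$. It is unitarily equivalent to $-a^\sharp$ and has modulus $|a^*|\oplus|a|$. Hence $\lambda_1(a)=n(a^\sharp-\I)$, which is convex in $a$. The unit ball $\{\mu_1\le1\}=\{\lambda_1\le1\}$ is thus convex, so the quasi-norm $\mu_1$ is a norm.
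\end{proof}

\begin{corollary}\label{cor:norm}
For every quasi-concave $w$ there is a complete norm $\|\cdot\|_w$ on $L(w)$ with
\[
\tfrac14\mu_1(a)\le\|a\|_w\le2\mu_1(a).
\]
In particular, the measure topology on $L^\psi(\M)$ and on $L_\psi(\M)$ is normable for every Orlicz function $\psi$.
\end{corollary}

\begin{proof}
Take $v$ from Lemma \ref{lem:harmonic} and put $g=(w/v)^{1/2}(h)$. Since $b_p^w=gb_p^v$, the map $a\mapsto gag$ is a linear bijection from $L(w)$ onto $L(v)$. So $\|a\|_w=\mu_1(gag)$ is a norm by Theorem \ref{thm:convex}. The estimates follow from $\|g\|^2\le2$ and $\|g^{-1}\|^2\le4$, and the remaining assertions from Theorem \ref{thm:III}(3).
\end{proof}

\section{Open questions}

Theorem \ref{thm:convex} gives a sufficient condition on $w$ for $\mu_1$ itself to be a norm on $L(w)$, and Remark \ref{rem:example} shows that some condition is needed. Which functions $w$ have this property for every pair $(\M,\nu)$?

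We have not treated the duality questions of \cite[\S6]{L}. By Corollary \ref{cor:norm} and the Hahn--Banach theorem, the continuous functionals on $L^\psi(\M)$ determine $\mu_1$ up to a universal constant. Do the functionals coming from $L_{\psi^*}(\M)$ already suffice?

\begin{thebibliography}{99}

\bibitem{Be} T. N. Bekjan, \emph{Haagerup noncommutative Orlicz spaces}, arXiv:2209.08542.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{GLab} S. Goldstein and L. E. Labuschagne, \emph{Notes on Noncommutative $L^p$ and Orlicz Spaces}, \L\'od\'z University Press, 2020.

\bibitem{GLin} S. Goldstein and J. M. Lindsay, \emph{Markov semigroups KMS-symmetric for a weight}, Math. Ann. \textbf{313} (1999), 39--67.

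\bibitem{Ha} U. Haagerup, \emph{$L^p$-spaces associated with an arbitrary von Neumann algebra}, Alg\`ebres d'op\'erateurs et leurs applications en physique math\'ematique, Colloq. Internat. CNRS \textbf{274}, 1979, 175--184.

\bibitem{L} L. E. Labuschagne, \emph{A crossed product approach to Orlicz spaces}, Proc. London Math. Soc. (3) \textbf{107} (2013), 965--1003; arXiv:1205.2192.

\bibitem{LM} L. E. Labuschagne and W. A. Majewski, \emph{Quantum dynamics on Orlicz spaces}, arXiv:1605.01210.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, Academic Press, 1972.

\bibitem{Tp} M. Terp, \emph{$L^p$ spaces associated with von Neumann algebras}, Notes, Mathematical Institute, University of Copenhagen, 1981.

\end{thebibliography}

\end{document}
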